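\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb F}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\M{\mathcal M}

\begin{document}
\title{\bf Billiard Arrays with any number of corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger's Billiard Arrays describe triples of totally opposite flags.
We extend his theorems to $d$ flags, for every $d$ and every field. We
classify the resulting arrays by cross-ratios subject to explicit local
relations. We then find all the arrays of constant value. In particular,
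in dimension at least three and for $q$ not a root of unity, a sequence of
flags whose triples all come from irreducible $U_q(\mathfrak{sl}_2)$-modules
has length at most four. Over a field with $Q$ elements there are at most
$Q+1$ totally opposite flags. We prove that $Q+1$ such flags always osculate
a normal rational curve, unless $Q\geq 8$ is even and the dimension is $3$
or $4$, and we describe the exceptions. It follows that every digital
$(0,Q)$-sequence over that field is a scrambled Faure sequence.

\bigskip
\noindent{\bf Keywords}. Flag, cross-ratio, quantum group, arc, digital net.
\hfil\break
\noindent{\bf 2020 Mathematics Subject Classification}.
Primary: 15A21. Secondary: 17B37, 51E21, 11K38.
\end{abstract}

\section{Introduction}

Stack some balls in the shape of a triangle, a tetrahedron, or more generally
a simplex with $d$ corners, with $N+1$ balls on every edge. Let each ball
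stand for a one-dimensional subspace of a vector space $V$ of dimension
$N+1$ over a field $\F$. Suppose that the balls in any row parallel to an
edge are independent, and that three mutually adjacent balls are dependent
whenever they form an upright triangle. We call the result a Billiard Array
with $d$ corners and diameter $N$.

\medskip\noindent
Terwilliger \cite{T} introduced these arrays for $d=3$ and proved three
theorems about them. They correspond to the triples of totally opposite
flags on $V$. They are classified by their values, which are arbitrary
nonzero scalars, one for each inverted triangle. Finally, the irreducible
modules for $\mathfrak{sl}_2$ (in characteristic $0$) and for
$U_q(\mathfrak{sl}_2)$ (with $q$ not a root of unity) give the arrays of
constant value $1$ and $q^{-2}$. See \cite{Y} for a matrix version. We
extend all three theorems to arbitrary $d$, and use the extension to settle
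the extremal case over finite fields. Here are the details.

\medskip\noindent
We begin with the classification. Billiard Arrays with $d$ corners correspond
to $d$-tuples of totally opposite flags (Theorem \ref{thm:flags}). For
$d\geq4$ a new invariant appears, since the balls of a smallest upright
simplex are $d$ points on a projective line and have cross-ratios. Theorem
\ref{thm:class} says that these cross-ratios determine the array, and says
exactly which ones occur. A value involves three of the $d$ directions, and
can be computed from the cross-ratios with the help of any fourth direction.
For $d\geq5$ the only constraint is that the result must not depend on the
fourth direction.

\medskip\noindent
There is a good deal of related work. The values are, up to conventions, the
triple ratios of Fock and Goncharov \cite{FG}, whose coordinates describe
configurations of $d$ flags birationally. For $d=4$ and $\F=\mathbb C$,
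Theorem \ref{thm:class} is due to Garoufalidis, Goerner and Zickert
\cite{GGZ}, so its new content is the range $d\geq5$. Our proof uses the
Ptolemy coordinates of \cite{FG,GTZ}. Ardila and Billey \cite{AB} described
the arrays of sufficiently generic complex flags by a matroid. The
collinearity condition on upright simplices is the one that defines Doliwa's
Desargues maps \cite{D}.

\medskip\noindent
Next we consider arrays of constant value $t$. For $d=3$ there is one for
each $t$. For $d\geq4$ and $N\geq2$ we obtain the following list over every
field (Theorem \ref{thm:const}).
\begin{enumerate}
\item[(i)] If $t=1\neq-1$, the flags osculate a normal rational curve.
We call these the Veronese arrays.
\item[(ii)] If $t\neq\pm1$, then $d=4$ and the arrays form an explicit
one-parameter family.
\item[(iii)] If $t=-1$, the arrays are built from $d-1$ points of $\F^2$
that satisfy an interpolation condition.
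\end{enumerate}
For $t=q^{-2}$ the arrays in (ii) carry an action of the $q$-tetrahedron
algebra of Ito and Terwilliger \cite{IT}. The resulting modules are known
\cite{IRT}; our point is that there are no other quadruples, and that no
fifth flag can be added. Away from small roots of unity and small
characteristic it suffices to impose the hypotheses on the triples of flags
separately (Theorem \ref{thm:triples}). For $t=1$ this is a finite analogue
of the rigidity theorems of Huang and Sun \cite{HuS} for positive
representations of surface groups.

\medskip\noindent
Finally, let $\F$ have $Q$ elements. Then $d\leq Q+1$. For $d=Q+1$ we prove
the following (Theorem \ref{thm:finite}).
\begin{enumerate}
\item[(i)] If $Q$ is odd, or $Q\leq4$, or $N\notin\{2,3\}$, then every
Billiard Array is a Veronese array.
\item[(ii)] If $Q=2^e\geq8$ and $N=3$, there is one array, up to the order
of the flags, for each generator of ${\rm Aut}(\F)$.
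\item[(iii)] If $Q$ is even and $N=2$, the arrays come from hyperovals.
\end{enumerate}
Hyperovals have not been classified, so (iii) is only a reduction. Part (i)
is a version for flags, valid in all dimensions, of Segre's theorem on ovals
\cite{S1}. The corresponding statement for arcs is false, as Glynn's arc in
${\rm PG}(4,9)$ shows; see \cite{BL}. Our proof combines Segre's lemma of
tangents with the list of constant arrays, and for even $Q$ with a theorem
of Casse and Glynn \cite{CG}. For odd $Q$ we also list the arrays with $d$
close to $Q+1$ (Corollary \ref{cor:near}). For smaller $d$ we have the
equations of Theorem \ref{thm:class}, but no list.

\medskip\noindent
Totally opposite flags over a finite field are the same thing as digital
$(0,N+1,d)$-nets \cite{Ni}, or universally decodable matrices \cite{GV}. The
standard construction with $d=Q+1$ uses Pascal matrices \cite{Fa,Ni,GV}.
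Ganesan and Vontobel \cite[Section 4]{GV} asked whether there are essentially
different constructions, and in \cite{VG} they proved a uniqueness result for
this one as an extension of Reed--Solomon codes. Hofer and Suzuki \cite{HoS}
classified the extremal digital nets and sequences for $Q=2$. Corollary
\ref{cor:nets} extends their two theorems to every $Q$, apart from the
exceptional nets (ii), (iii) above.

\medskip\noindent
Section 2 fixes notation. Sections 3--6 lead to the classification.
Section 7 gives examples, and Section 8 treats the arrays of constant value.
Section 9 concerns $\mathfrak{sl}_2$ and $U_q(\mathfrak{sl}_2)$, and
Section 10 concerns finite fields.

\section{Preliminaries}

Fix a field $\F$ and integers $d\geq3$, $N\geq1$. Let $e_1,\dots,e_d$ be the
standard basis of $\Z^d$. We order $\N^d$ coordinatewise, write $|\lambda|$
for the sum of the coordinates of $\lambda$, and put
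\[
\Delta_n=\{\lambda\in\N^d : |\lambda|=n\}.
\]
The elements of $\Delta_n$ are called {\it locations}. Two of them are
{\it adjacent} if their difference is some $e_i-e_j$ with $i\neq j$. A
{\it line} is a nonempty set of the form
$\Delta_n\cap(\lambda+\Z(e_i-e_j))$. For distinct $i,j,k$ the sets
\[
\{\mu+e_i,\ \mu+e_j,\ \mu+e_k\},\qquad
\{\nu+e_j+e_k,\ \nu+e_k+e_i,\ \nu+e_i+e_j\},
\]
with $\mu\in\Delta_{n-1}$ and $\nu\in\Delta_{n-2}$, are called {\it black}
and {\it white 3-cliques}, respectively.

\begin{lemma}\label{lem:flat}
Attach a set to each location of $\Delta_n$, and a pair of mutually inverse
bijections to each pair of adjacent locations. Assume that the composition
around every black or white 3-clique is the identity. Then the sets can be
identified with one another so that all the bijections become the identity.
\end{lemma}
\begin{proof}
Call a step $\lambda\to\lambda+e_k-e_1$ descending. Every location is reached
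from $ne_1$ by descending steps, which are unique up to order. Two
consecutive steps may be interchanged without changing the composition,
because the rhombus
$\lambda$, $\lambda+e_k-e_1$, $\lambda+e_l-e_1$, $\lambda+e_k+e_l-2e_1$
consists of a black and a white 3-clique with a common edge. So we may
identify the sets along descending steps. Each remaining edge
$\{\mu+e_k,\mu+e_l\}$ forms a black 3-clique with $\mu+e_1$, so it also
carries the identity.
\end{proof}

\noindent
Let $\M_d$ be the set of $d$-tuples of distinct points on a projective line
over $\F$, up to projective equivalence. Represent such a tuple by vectors
$u_1,\dots,u_d$ in a two-dimensional space, and put $[ij]=\det(u_i,u_j)$. Then
\begin{equation}\label{eq:cramer}
[jk]u_i+[ki]u_j+[ij]u_k=0,\qquad [ik][jl]=[ij][kl]+[il][jk].
\end{equation}
For distinct $i,j,k,l$ we use the following form of the {\it cross-ratio}:
\[
\rho_{ijkl}=\frac{[ij][kl]}{[il][jk]},\qquad\text{so that}\qquad
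1+\rho_{ijkl}=\frac{[ik][jl]}{[il][jk]},\qquad
\rho_{jkli}=\rho_{ijkl}^{-1}.
\]
If $u_k=u_2+a_ku_1$ for $k\geq3$, then
\begin{equation}\label{eq:affine}
1+\rho_{12kl}=a_l/a_k .
\end{equation}
Hence an element of $\M_d$ is determined by the $\rho_{123l}$, $l\geq4$.

\section{Billiard Arrays and totally opposite flags}

From now on $V$ is a vector space over $\F$ of dimension $N+1$. We index
flags by codimension, so a {\it flag} $F$ on $V$ is a chain
$V=F^0\supset F^1\supset\dots\supset F^{N+1}=0$ with $\dim F^a=N+1-a$.
Given flags $F_1,\dots,F_d$, and $\kappa\in\N^d$ with $|\kappa|\leq N+1$, put
\[
F^\kappa=F_1^{\kappa_1}\cap\dots\cap F_d^{\kappa_d}.
\]
The flags are {\it totally opposite} if $F^\kappa=0$ for all
$\kappa\in\Delta_{N+1}$.

\begin{definition}
A {\it Billiard Array on $V$ with $d$ corners} assigns to each
$\lambda\in\Delta_N$ a one-dimensional subspace $B_\lambda\subseteq V$, called
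a {\it ball}, in such a way that
\begin{enumerate}
\item[(i)] the sum of the balls on any line is direct;
\item[(ii)] the sum of the balls on a black 3-clique is never direct.
\end{enumerate}
Its {\it diameter} is $N$. An {\it isomorphism} from $B$ to $B'$ is a linear
bijection that carries each $B_\lambda$ to $B'_\lambda$.
\end{definition}

\noindent
For $d=3$ these are the definitions of \cite{T}. For $|\kappa|\leq N+1$ let
$B_\kappa$ be the sum of the $B_\lambda$ with $\lambda\in\Delta_N$,
$\lambda\geq\kappa$. Thus $B_\kappa=0$ when $|\kappa|=N+1$. Every Billiard
Array satisfies the hypothesis of the next result.

\begin{proposition}\label{prop:local}
Let $B_\lambda$ $(\lambda\in\Delta_N)$ be subspaces of dimension at most one
that span $V$. Assume that for each $\mu\in\Delta_{N-1}$ the sum
$B_{\mu+e_i}+B_{\mu+e_j}$ is the same for all $i\neq j$. Then $B$ is a
Billiard Array, the subspaces $F_i^a=B_{ae_i}$ form flags $F_1,\dots,F_d$,
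and for $|\kappa|\leq N+1$ we have
\[
F^\kappa=B_\kappa,\qquad \dim B_\kappa=N+1-|\kappa|.
\]
\end{proposition}
\begin{proof}
For $|\kappa|=N-n$ and $i\neq j$ let
$E_{ij}(\kappa)=\{\kappa+ae_i+(n-a)e_j : 0\leq a\leq n\}$.
If $\lambda\geq\kappa$ and $\lambda_k>\kappa_k$ for some $k\neq i,j$, then
$B_\lambda\subseteq B_{\lambda-e_k+e_i}+B_{\lambda-e_k+e_j}$. By induction
$B_\kappa$ is spanned by the subspaces at $E_{ij}(\kappa)$. Therefore
$\dim B_\kappa\leq n+1$ and $\dim B_{\kappa+e_i}\geq\dim B_\kappa-1$. Since
$B_0=V$, we get $\dim B_\kappa=n+1$. So each $B_\lambda$ has dimension one
and the sum over $E_{ij}(\kappa)$ is direct. Every line is some
$E_{ij}(\kappa)$, so $B$ is a Billiard Array.

The direct sum also shows that
$B_{\kappa+e_i}\cap B_{\kappa+e_j}=B_{\kappa+e_i+e_j}$ for $n\geq1$. Now
$F^\kappa=B_\kappa$ follows by induction on $|\kappa|$. Indeed, it is the
definition if $\kappa=ae_i$, and if $\kappa_i,\kappa_j>0$ then
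$B_\kappa=B_{\kappa-e_i}\cap B_{\kappa-e_j}
=F^{\kappa-e_i}\cap F^{\kappa-e_j}=F^\kappa$.
\end{proof}

\begin{theorem}\label{thm:flags}
The rules $F_i^a=B_{ae_i}$ and $B_\lambda=F^\lambda$ are mutually inverse
bijections between the Billiard Arrays on $V$ with $d$ corners and the
$d$-tuples of totally opposite flags on $V$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:local} an array gives totally opposite flags, from
which it is recovered. Conversely, take totally opposite flags. Adding $e_i$
to $\kappa$ lowers $\dim F^\kappa$ by at most one, and any $N+1$ additions
lower it from $N+1$ to $0$. So $\dim F^\kappa=N+1-|\kappa|$. For $|\kappa|<N$
and $i\neq j$ it follows that $F^{\kappa+e_i}$, $F^{\kappa+e_j}$ are distinct
hyperplanes of $F^\kappa$, and hence span it. Thus the subspaces
$B_\lambda=F^\lambda$ satisfy $B_\kappa=F^\kappa$, and Proposition
\ref{prop:local} applies to them.
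\end{proof}

\noindent
Two remarks will be used freely. For $|\kappa|<N$ the map
$\lambda\mapsto B_{\kappa+\lambda}$ is a Billiard Array on $B_\kappa$. Any
three of the flags are totally opposite, and their array is the corresponding
face of $B$.

\section{Values and cross-ratios}

In this section $B$ is a Billiard Array on $V$. For $\mu\in\Delta_{N-1}$ the
balls $B_{\mu+e_1},\dots,B_{\mu+e_d}$ are distinct points of $\PP(B_\mu)$.
Let $P(\mu)\in\M_d$ be their class and $\rho_{ijkl}(\mu)$ their cross-ratios.

\begin{definition}\label{def:value}
Let $\nu\in\Delta_{N-2}$, let $i,j,k$ be distinct, and abbreviate
$B_{ab}=B_{\nu+e_a+e_b}$. Pick $0\neq u\in B_{jk}$. There are unique nonzero
$v\in B_{ki}$, $w\in B_{ij}$ and $\tau\in\F$ with
\begin{equation}\label{eq:uvw}
u+v\in B_{kk},\qquad v+w\in B_{ii},\qquad w+\tau u\in B_{jj}.
\end{equation}
We call $\tau=\tau_{ijk}(\nu)$ a {\it value} of $B$. We say that $B$ has
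{\it constant value $t$} if $\tau_{ijk}(\nu)=t$ for all $\nu$ and all $i<j<k$.
\end{definition}

\noindent
For $d=3$, $\tau_{123}$ is the value function of \cite{T}. The definition gives
\begin{equation}\label{eq:sym}
\tau_{ijk}(\nu)=\tau_{jki}(\nu)=\tau_{jik}(\nu)^{-1}.
\end{equation}

\begin{lemma}\label{lem:tri}
In Definition \ref{def:value}, the vectors $u,v,w$ are a basis of $B_\nu$.
The balls $B_{ii},B_{jj},B_{kk}$ are dependent if and only if $\tau=-1$. The
ball $B_{kk}$ is determined by $\tau$ and $B_{ii},B_{ij},B_{jj},B_{ki},B_{jk}$.
\end{lemma}
\begin{proof}
The span of $u,v,w$ contains $B_{ii}+B_{ij}+B_{jj}=B_\nu$. The three vectors
in (\ref{eq:uvw}) have determinant $1+\tau$ in this basis. Given $w$, the
last two conditions in (\ref{eq:uvw}) determine $v$ and $u$, hence $u+v$.
\end{proof}

\noindent
For $1\leq n\leq N$ put $\omega_n=(N-n)e_1+(n-1)e_2\in\Delta_{N-1}$. Choose
a basis $v_0,\dots,v_N$ of $V$ with $v_n\in B_{(N-n)e_1+ne_2}$ and
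$v_n-v_{n-1}\in B_{\omega_n+e_3}$. It is unique up to a common scalar, and we
call it a {\it standard basis}. By (\ref{eq:affine}), for $k\geq3$,
\begin{equation}\label{eq:std}
B_{\omega_n+e_k}=\F(v_n-a_{k,n}v_{n-1}),\qquad
a_{3,n}=1,\quad a_{k,n}=1+\rho_{123k}(\omega_n)\ \ (k\geq4).
\end{equation}

\begin{lemma}\label{lem:det}
Let $B,B'$ be Billiard Arrays with the same $d$, $N$ and the same values.
\begin{enumerate}
\item[\rm(i)] If they are on the same space and agree at all the locations
$\omega_n+e_k$, then $B=B'$.
\item[\rm(ii)] If they have the same $P(\omega_n)$ for $1\leq n\leq N$, then
there is an isomorphism from $B$ to $B'$, unique up to a scalar.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $k\geq3$. By Lemma \ref{lem:tri} and induction on $\lambda_k$, the
arrays agree at every $\lambda$ supported on $\{1,2,k\}$. So they have the
same flags $F_1,F_2,F_k$, and Theorem \ref{thm:flags} applies.

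(ii) An isomorphism sends a standard basis to a standard basis. Conversely,
a linear map that does so is an isomorphism, by (\ref{eq:std}) and (i).
\end{proof}

\section{Ptolemy functions}

The tools in this section are adapted from \cite{FG,GTZ}; compare also
\cite{D}. We give proofs that work for every $d$ and every field.

\begin{definition}
For $c:\Delta_{N+1}\to\F^\times$ and $\mu\in\Delta_{N-1}$, put
$[ij]_\mu=-[ji]_\mu=c(\mu+e_i+e_j)$ for $i<j$. We call $c$ a
{\it Ptolemy function} if for all $\mu$ and all $i<j<k<l$,
\begin{equation}\label{eq:ptol}
[ik]_\mu[jl]_\mu=[ij]_\mu[kl]_\mu+[il]_\mu[jk]_\mu .
\end{equation}
We say that $c$ {\it belongs to} a Billiard Array $B$ if there are vectors
$v_\lambda\in B_\lambda$ and, for each $\mu$, an alternating form on $B_\mu$
that takes the value $[ij]_\mu$ at $(v_{\mu+e_i},v_{\mu+e_j})$ for all
$i\neq j$.
\end{definition}

\begin{proposition}\label{prop:ptol}
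Every Billiard Array has a Ptolemy function belonging to it, and every
Ptolemy function belongs to some Billiard Array.
\end{proposition}
\begin{proof}
Given $B$, choose $f_{i,0},\dots,f_{i,N}\in V^*$ so that $F_i^a$ is the common
kernel of the first $a$ of them. For $|\kappa|\leq N+1$ put
\[
\Phi_\kappa=\bigwedge_{i=1}^d\,(f_{i,0}\wedge\dots\wedge f_{i,\kappa_i-1}),
\]
which is nonzero because $F^\kappa$ has codimension $|\kappa|$. Identify
$\bigwedge^{N+1}V^*$ with $\F$, and $\bigwedge^NV^*$ with $V$ by the rule
$f(\Phi)=\Phi\wedge f$. Put $c(\kappa)=\Phi_\kappa$ on $\Delta_{N+1}$ and
$v_\lambda=\Phi_\lambda\in B_\lambda$ on $\Delta_N$. For $\mu\in\Delta_{N-1}$
let $g_i=(-1)^{\mu_{i+1}+\dots+\mu_d}f_{i,\mu_i}$. Then
\[
v_{\mu+e_i}=\Phi_\mu\wedge g_i,\qquad [ij]_\mu=\Phi_\mu\wedge g_i\wedge g_j .
\]
The map $g\mapsto\Phi_\mu\wedge g$ identifies $V^*/B_\mu^\perp$ with $B_\mu$,
and $\Phi_\mu\wedge g\wedge g'$ is the required form. Equation
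(\ref{eq:ptol}) follows from (\ref{eq:cramer}).

Now let $c$ be a Ptolemy function. Let the $v_\lambda$ with $\lambda$
supported on $\{1,2\}$ be any basis of $V$. Define the others, by induction
on $\lambda_3+\dots+\lambda_d$, from
\begin{equation}\label{eq:rec}
[12]_\mu v_{\mu+e_k}=[1k]_\mu v_{\mu+e_2}-[2k]_\mu v_{\mu+e_1}\qquad(k\geq3).
\end{equation}
We must check that for $\lambda=\nu+e_k+e_l$ with $3\leq k<l$, the rules for
$k$ and for $l$ agree. Write $v_{ab}=v_{\nu+e_a+e_b}$ and
$c_{abm}=c(\nu+e_a+e_b+e_m)$. Applying the rule for $k$ and then the rule for
$l$ gives
\[
\frac{c_{2kl}}{c_{112}}v_{11}+\frac{c_{1kl}}{c_{122}}v_{22}
-\frac1{c_{12l}}\Bigl(\frac{c_{1kl}c_{22l}}{c_{122}}
+\frac{c_{2kl}c_{11l}}{c_{112}}\Bigr)v_{12}.
\]
This is symmetric in $k,l$ provided that
\[
\frac{c_{1kl}}{c_{122}}(c_{12k}c_{22l}-c_{12l}c_{22k})
=\frac{c_{2kl}}{c_{112}}(c_{11k}c_{12l}-c_{11l}c_{12k}).
\]
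By (\ref{eq:ptol}) at $\nu+e_2$ and at $\nu+e_1$, both sides equal
$c_{1kl}c_{2kl}$. So (\ref{eq:rec}) holds for all $\mu,k$. Together with
(\ref{eq:ptol}) it gives
\[
[12]_\mu\,v_{\mu+e_i}\wedge v_{\mu+e_j}=[ij]_\mu\,v_{\mu+e_1}\wedge v_{\mu+e_2};
\]
more precisely, the matrix that expresses $v_{\mu+e_i},v_{\mu+e_j}$ through
$v_{\mu+e_1},v_{\mu+e_2}$ has determinant $[ij]_\mu/[12]_\mu\neq0$. By
Proposition \ref{prop:local} the subspaces $\F v_\lambda$ form a Billiard
Array, and $c$ belongs to it.
\end{proof}

\noindent
By a {\it form} we now mean a homogeneous element of $\Z[T_1,\dots,T_d]$. We
regard $c$ as a homomorphism from the additive group of forms of degree $N+1$
to $\F^\times$, with $c(T^\kappa)=c(\kappa)$. For distinct $i,j,k,l$ put
\[
R_{ijkl}=(T_i-T_k)(T_j-T_l),\qquad S_{ijkl}=(T_i-T_j)(T_k-T_l).
\]

\begin{lemma}\label{lem:formulas}
If $c$ belongs to $B$, then
\begin{gather}
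\rho_{ijkl}(\mu)=\pm c(T^\mu R_{ijkl}),\qquad
1+\rho_{ijkl}(\mu)=\pm c(T^\mu S_{ijkl}),\label{eq:rhoc}\\
\tau_{ijk}(\nu)=c\bigl(T^\nu(T_i-T_j)(T_j-T_k)(T_k-T_i)\bigr).\label{eq:tauc}
\end{gather}
The signs depend only on $i,j,k,l$, and are $+$ if $i<j<k<l$.
\end{lemma}
\begin{proof}
Line (\ref{eq:rhoc}) is immediate. For (\ref{eq:tauc}) we may assume $i<j<k$,
by (\ref{eq:sym}). Use the abbreviations of the previous proof, and apply the
first relation in (\ref{eq:cramer}) at $\nu+e_k$, $\nu+e_i$, $\nu+e_j$. The
three steps $u\mapsto v\mapsto w\mapsto\tau u$ are then given by
\[
v_{jk}\mapsto-\frac{c_{jkk}}{c_{ikk}}v_{ik},\qquad
v_{ik}\mapsto-\frac{c_{iik}}{c_{iij}}v_{ij},\qquad
v_{ij}\mapsto\frac{c_{ijj}}{c_{jjk}}v_{jk}.
\]
The product of the coefficients is the right side of (\ref{eq:tauc}).
\end{proof}

\section{The classification}

By a {\it value function} we mean a family of nonzero scalars
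$\tau_{ijk}(\nu)$, $\nu\in\Delta_{N-2}$, that satisfies (\ref{eq:sym}).

\begin{theorem}\label{thm:class}
The map $B\mapsto(\tau,P)$ is a bijection from the isomorphism classes of
Billiard Arrays over $\F$ with $d$ corners and diameter $N$ onto the set of
pairs consisting of a value function $\tau$ and a map
$P:\Delta_{N-1}\to\M_d$ with the following properties.
\begin{enumerate}
\item[\rm(R1)] For $\nu\in\Delta_{N-2}$ and distinct $i,j,k,l$, with
$\rho=\rho_{ijkl}$,
\[
\tau_{ijk}(\nu)=\frac{\rho(\nu+e_j)}{\rho(\nu+e_i)}\cdot
\frac{1+\rho(\nu+e_i)}{1+\rho(\nu+e_k)}.
\]
\item[\rm(R2)] {\rm(}Required only when $d=4$.{\rm)} For
$\kappa\in\Delta_{N-3}$, with $r_{ab}=\rho_{1234}(\kappa+e_a+e_b)$,
\[
\frac{r_{13}r_{24}}{r_{14}r_{23}}=
\frac{(1+r_{12})(1+r_{34})}{(1+r_{14})(1+r_{23})}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $d=3$ the set $\M_d$ is a point and both conditions are empty, so this is
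the classification in \cite[Section 19]{T}. Let $d\geq4$. An array satisfies
(R1) by Lemma \ref{lem:formulas} and the identity
\[
(T_i-T_j)(T_j-T_k)(T_k-T_i)=(T_j-T_i)R_{ijkl}+(T_i-T_k)S_{ijkl}.
\]
It satisfies (R2) because both sides equal $c(T^\kappa R_{1234}S_{1234})$.
The map is injective by Lemma \ref{lem:det}. It remains to realize a given
pair $(\tau,P)$.

Put $z_a=T_a-T_d$ for $a<d$, so that
$\Z[T_1,\dots,T_d]=\Z[z_1,\dots,z_{d-1},T_d]$. Let $K$ be the group generated
by the $S_{ijkl}$. It consists of the integer combinations of the $z_az_b$
$(a\neq b)$ with coefficient sum zero: each $S_{ijkl}$ is such a combination,
and the elements $S_{adbl}=z_az_b-z_az_l$ generate them all. For each $\mu$
represent $P(\mu)$ by vectors. The rule $T_iT_j\mapsto[ij]$ $(i<j)$ gives a
homomorphism $\langle T^\mu,\cdot\,\rangle:K\to\F^\times$. Extend this to a
pairing $\langle g,f\rangle$ between forms $g$ of degree $N-1$ and elements
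$f\in K$ that is a homomorphism in each argument. We claim that there is a
function $c:\Delta_{N+1}\to\F^\times$ with
\begin{equation}\label{eq:descend}
c(gf)=\langle g,f\rangle\qquad\text{for all }g,f.
\end{equation}
Granting this, $c$ satisfies (\ref{eq:rhoc}), and hence (\ref{eq:ptol}). By
Proposition \ref{prop:ptol} it belongs to an array. This array has the given
$P$ by (\ref{eq:rhoc}), and the given $\tau$ by (R1).

Suppose first that $d=4$. Then $K$ has the basis $R=R_{1234}$, $S=S_{1234}$.
These polynomials are coprime, so $gR+g'S=0$ forces $g=hS$ and $g'=-hR$ for
some $h$. Condition (R2) says that $\langle hS,R\rangle=\langle hR,S\rangle$.
So (\ref{eq:descend}) defines $c$ on the group generated by the products
$gf$. This group is generated by differences of monomials in
$z_1,z_2,z_3,T_4$. Hence it is a direct summand, and $c$ extends to all forms
of degree $N+1$.

Now suppose that $d\geq5$. Below, monomials are in $z_1,\dots,z_{d-1},T_d$,
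and $a,b,l,m$ are distinct indices less than $d$. For each monomial $g$ of
degree $N-1$ choose nonzero scalars $\psi_g(ab)=\psi_g(ba)$ with
$\langle g,z_az_b-z_{a'}z_{b'}\rangle=\psi_g(ab)/\psi_g(a'b')$. We have
$R_{abdl}=z_a(z_b-z_l)$ and $S_{abdl}=(z_b-z_a)z_l$. The signs in
(\ref{eq:rhoc}) cancel in (R1), which therefore reads
\[
\tau_{abd}(\nu)=\langle T^\nu z_b,\ z_az_b-z_az_l\rangle\,
\langle T^\nu z_a,\ z_bz_l-z_az_b\rangle .
\]
The right side is independent of $l$, and remains so when $T^\nu$ is replaced
by any monomial $h$ of degree $N-2$. Consequently
\[
\gamma(hz_a,hz_b)=\psi_{hz_a}(bl)/\psi_{hz_b}(al)
\]
is independent of $l$. The monomials of degree $N-1$ with a fixed power of
$T_d$ form a simplex with $d-1$ corners, and $\gamma$ labels its directed
edges. Reversing an edge inverts the label. Around a black 3-clique
$hz_a,hz_b,hz_m$ the labels have product $1$: on each edge take for $l$ the
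remaining one of $a,b,m$, and the product telescopes. Around a white 3-clique
in the directions $a,b,m$ the product also telescopes, if we use a single
index $l\notin\{a,b,m\}$ on all three edges. Such an index exists because
$d-1\geq4$.

By Lemma \ref{lem:flat} we can multiply each $\psi_g$ by a scalar so that all
the labels become $1$. Then $\psi_g(ab)$ depends only on the monomial
$gz_az_b$, because any two pairs of distinct variables dividing a monomial
are joined by a chain of such pairs in which neighbours share a variable. Put
$c(gz_az_b)=\psi_g(ab)$, and put $c=1$ on the other monomials of degree
$N+1$. This gives (\ref{eq:descend}).
\end{proof}

\section{Examples of Billiard Arrays}

In this section $X,Y$ are commuting indeterminates.

\begin{example}[Newton arrays]
Take linear forms $\ell_{i,a}$ in $X,Y$, for $1\leq i\leq d$ and $0\leq a<N$,
such that $\ell_{i,a},\ell_{j,b}$ are independent whenever $i\neq j$ and
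$a+b<N$. Put
\[
v_\lambda=\prod_{i=1}^d\ \prod_{0\leq a<\lambda_i}\ell_{i,a}.
\]
By induction on $n\leq N$, the $v_\lambda$ with $\lambda\in\Delta_n$ span the
homogeneous polynomials of degree $n$. By Proposition \ref{prop:local} the
subspaces $\F v_\lambda$ $(\lambda\in\Delta_N)$ form a Billiard Array, for
which $P(\mu)$ is the class of $\ell_{1,\mu_1},\dots,\ell_{d,\mu_d}$. An array
isomorphic to one of these is a {\it Newton array}.
\end{example}

\begin{example}[Veronese arrays]
If $\ell_{i,a}=\ell_i$ for all $a$, we speak of a {\it Veronese array}. Here
$F_i^a$ consists of the multiples of $\ell_i^a$, so the $F_i$ are osculating
flags of a normal rational curve, in their dual description. The array has
constant value $1$: scale so that $\ell_i+\ell_j+\ell_k=0$, and in
(\ref{eq:uvw}) take $u,v,w$ to be $v_\nu$ times
$\ell_j\ell_k,\ell_k\ell_i,\ell_i\ell_j$.
\end{example}

\begin{example}\label{ex:three}
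Let $d=3$, $t\in\F^\times$, and $\ell_{1,a}=X$, $\ell_{2,a}=Y$,
$\ell_{3,a}=Y-t^aX$. This array has constant value $t$: with $a=\nu_3$, take
$u,v,w$ to be $v_\nu$ times $Y\ell_{3,a}$, $-t^{a+1}X\ell_{3,a}$, $t^{a+1}XY$.
\end{example}

\noindent
For $d\geq4$ write $r_a=\rho_{1234}(\nu+e_a)$. Applying (R1) to the four
cyclic shifts of $1,2,3,4$ gives, at $\nu$,
\begin{equation}\label{eq:four}
\begin{aligned}
\tau_{123}&=\frac{r_2(1+r_1)}{r_1(1+r_3)},&\qquad
\tau_{234}&=\frac{r_4(1+r_2)}{r_3(1+r_4)},\\
\tau_{134}&=\frac{r_4(1+r_3)}{r_3(1+r_1)},&
\tau_{124}&=\frac{r_2(1+r_4)}{r_1(1+r_2)}.
\end{aligned}
\end{equation}

\begin{example}\label{ex:four}
Let $d=4$, and let $t,\theta\in\F^\times$ satisfy $1+\theta t^n\neq0$ for
$0\leq n<N$. Let $B(t,\theta)$ be the Newton array with
\[
\ell_{1,a}=X,\qquad \ell_{2,a}=X+\theta t^aY,\qquad
\ell_{3,a}=Y,\qquad \ell_{4,a}=Y-t^aX .
\]
Then $\rho_{1234}(\mu)=\theta t^{\mu_2+\mu_4}$. By (\ref{eq:four}),
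$B(t,\theta)$ has constant value $t$.
\end{example}

\noindent
For the last family assume $N\geq2$. Let $m_0,m_1,m_2,\dots$ be the sequence
\[
1,\ Y,\ X,\ XY,\ X^2,\ X^2Y,\ \dots
\]
Let $V_n$ be the span of $m_0,\dots,m_n$, with $V_n=0$ for $n<0$. Given
points $(x_j,y_j)\in\F^2$ for $2\leq j\leq d$, define flags on $V_N$ by
\begin{equation}\label{eq:par}
F_1^a=V_{N-a},\qquad
F_j^a={\rm span}\{m_n(X-x_j,\,Y-y_j) : a\leq n\leq N\}.
\end{equation}
Call the points {\it admissible} if the $x_j$ are distinct and, for
$1\leq s\leq N+1$, no nonzero element of $V_{s-1}$ vanishes at $s$ of the
points.

\begin{proposition}\label{prop:par}
The flags {\rm(\ref{eq:par})} are totally opposite if and only if the points
are admissible. In that case their array $B[x,y]$ has constant value $-1$.
Moreover $B[x,y]\cong B[x',y']$ if and only if $x'_j=\alpha x_j+\beta$ and
$y'_j=\gamma y_j+\delta$ for all $j$, for some scalars
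$\alpha,\beta,\gamma,\delta$ with $\alpha\gamma\neq0$.
\end{proposition}
\begin{proof}
If $x_j=x_k$ with $j\neq k$, then
$X-x_j\in F_1^{N-2}\cap F_j^2\cap F_k^1$. So assume that the $x_j$ are
distinct. Let $W=\F[X]\oplus\F[X]Y$. Then $F_j^a=V_N\cap W_j^a$, where
$W_j^a$ is the $\F[X]$-submodule of codimension $a$ given by
\[
W_j^{2r}=(X-x_j)^rW,\qquad W_j^{2r+1}=(X-x_j)^r\{g\in W: g(x_j,y_j)=0\}.
\]
Let $\kappa\in\Delta_{N+1}$, let $J=\{j\geq2:\kappa_j\text{ is odd}\}$, and
let $s=|J|$. Then $F^\kappa$ consists of the products
$g\prod_{j\geq2}(X-x_j)^{\lfloor\kappa_j/2\rfloor}$ in which $g\in V_{s-1}$
vanishes at the points indexed by $J$. Every $J$ of size at most $N+1$
occurs, so the first claim follows.

Let $\nu\in\Delta_{N-2}$. By counting dimensions there is a nonzero
$g\in V_{N-2-\nu_1}$ that lies in $W_j^{\nu_j}$ for all $j\geq2$. Then $g$
spans $B_{\nu+2e_1}$ and $(X-x_j)g$ spans $B_{\nu+2e_j}$. These balls lie in
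the span of $g,Xg$, so all values are $-1$ by Lemma \ref{lem:tri}.

Affine substitutions in $X$ and in $Y$ give the stated isomorphisms.
Conversely,
\begin{equation}\label{eq:read}
B_{Ne_1}=\F1,\qquad B_{(N-1)e_1+e_j}=\F(Y-y_j),\qquad
B_{(N-2)e_1+2e_j}=\F(X-x_j).
\end{equation}
So the $y_j$, and likewise the $x_j$, are affine coordinates of certain balls
on a projective line with $B_{Ne_1}$ at infinity. An isomorphism preserves
them up to an affine change.
\end{proof}

\noindent
In characteristic $2$, the substitution $X=z^2$, $Y=z$ sends
$m_n(X-y_j^2,Y-y_j)$ to $(z-y_j)^n$. Hence in that characteristic the
Veronese arrays are the arrays $B[x,y]$ with $x_j=y_j^2$.

\section{Billiard Arrays with constant value}

\begin{theorem}\label{thm:const}
Let $N\geq2$, and let $B$ be a Billiard Array with $d$ corners and constant
value $t$.
\begin{enumerate}
\item[\rm(i)] If $t=1\neq-1$, then $B$ is a Veronese array.
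\item[\rm(ii)] If $t\neq\pm1$, then $d\leq4$. If $d=4$, then
$B\cong B(t,\theta)$ for a unique $\theta$.
\item[\rm(iii)] If $t=-1$, then $B\cong B[x,y]$ for some admissible points.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
For $d=3$ use Lemma \ref{lem:det}(ii). Let $d\geq4$. In (\ref{eq:four}) put
$s=r_2/(tr_1)$. The equations $\tau_{123}=\tau_{124}=\tau_{134}=t$ become
\[
1+r_3=s(1+r_1),\qquad 1+r_2=s(1+r_4),\qquad sr_4=tr_3 .
\]
Hence $s-1=r_2-sr_4=t(sr_1-r_3)=-t(s-1)$. Since $t\neq-1$ we get $s=1$, that
is, $r_2=tr_1$. The same argument applies to the indices $1,2,k,l$, so
\begin{equation}\label{eq:geom}
\rho_{12kl}(\omega_{n+1})=t\,\rho_{12kl}(\omega_n)
\qquad(3\leq k<l,\ \ 1\leq n<N).
\end{equation}
If $t=1$, then $P(\omega_n)$ does not depend on $n$, and $B$ is a Veronese
array by Lemma \ref{lem:det}(ii).

Suppose that $d\geq5$. Put $\xi=\rho_{1234}(\omega_1)$ and
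$\eta=\rho_{1245}(\omega_1)$. By (\ref{eq:affine}) we have
$1+\rho_{1235}=(1+\rho_{1234})(1+\rho_{1245})$. Using this at $\omega_1$ and
$\omega_2$, together with (\ref{eq:geom}), we find
$t(\xi+\eta+\xi\eta)=t\xi+t\eta+t^2\xi\eta$. Thus $t=1$.

If $d=4$, put $\theta=\rho_{1234}(\omega_1)$. Then
$\theta t^{n-1}=\rho_{1234}(\omega_n)\neq-1$ for $1\leq n\leq N$. So
$B(t,\theta)$ exists, and it is isomorphic to $B$ by Lemma \ref{lem:det}(ii).
Clearly $\theta$ is an invariant.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
For $\nu\in\Delta_{N-2}$ the balls $B_{\nu+2e_1},\dots,B_{\nu+2e_d}$ are
distinct, and any three are dependent by Lemma \ref{lem:tri}. So they lie on
a projective line and define a class $P'(\nu)\in\M_d$.

We claim that $P'(\kappa+e_1)=P'(\kappa+e_2)$ for $\kappa\in\Delta_{N-3}$.
The two-dimensional subspaces $U_i=B_{\kappa+2e_i}$ of the four-dimensional
space $B_\kappa$ are pairwise complementary. So for $k\geq3$, $U_k$ is the
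graph of a linear bijection $\phi_k:U_1\to U_2$. For $m=1,2,3$ let $w_m$ span
$B_{\kappa+e_m+2e_1}\subseteq U_1$. The ball $B_{\kappa+e_m+2e_k}$ lies both
in $U_k$ and in $B_{\kappa+e_m+2e_1}+B_{\kappa+e_m+2e_2}$. So it is spanned by
$w_m+\phi_kw_m$, and $\phi_kw_m$ spans $B_{\kappa+e_m+2e_2}$. Thus
$\phi_3^{-1}\phi_k$ has the three pairwise independent eigenvectors $w_m$,
and is a scalar $\xi_k$. The class $P'(\kappa+e_m)$ is represented by $w_m$,
$\phi_3w_m$ and the $w_m+\xi_k\phi_3w_m$. It does not depend on $m$, which
proves the claim.

Take a standard basis, and let $\nu=\omega_n-e_1$ with $1\leq n<N$. Then
$v_{n-1}$ spans $B_{\nu+2e_1}$ and $v_{n+1}$ spans $B_{\nu+2e_2}$. For
$k\geq3$ the ball $B_{\nu+2e_k}$ lies in the sum of these two, and also in
$B_{\omega_n+e_k}+B_{\omega_{n+1}+e_k}$. By (\ref{eq:std}) it is spanned by
$v_{n+1}-a_{k,n}a_{k,n+1}v_{n-1}$. Since $a_{3,n}=1$, the claim shows that
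$x_k=a_{k,n}a_{k,n+1}$ is independent of $n$. Put $y_k=a_{k,1}$. Then
$a_{k,n}$ equals $y_k$ for odd $n$ and $x_k/y_k$ for even $n$. In other words,
\begin{equation}\label{eq:ratio}
a_{k,n}=m_n(x_k,y_k)/m_{n-1}(x_k,y_k).
\end{equation}

Identify $v_n$ with $m_n$, and put $(x_2,y_2)=(0,0)$. Then $F_1,F_2$ are as in
(\ref{eq:par}). Fix $k\geq3$. As $x_ky_k\neq0$, the two points $(0,0)$,
$(x_k,y_k)$ are admissible, and give an array with three corners and constant
value $-1$. Its ball at $\omega_n+e_3$ consists of the combinations of
$m_{n-1},m_n$ that vanish at $(x_k,y_k)$. By (\ref{eq:std}),
(\ref{eq:ratio}) and Lemma \ref{lem:det}(i), this is the array of
$F_1,F_2,F_k$. So $F_k$ is as in (\ref{eq:par}) as well. The $d-1$ points are
admissible by Proposition \ref{prop:par}.
\end{proof}

\section{Modules for $\mathfrak{sl}_2$ and $U_q(\mathfrak{sl}_2)$}

In this section $N\geq2$ and $d\geq4$. We first show that for most $t$ the
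hypotheses of Theorem \ref{thm:const} need only be checked on triples of
flags. Write $(n)_t=1+t+\dots+t^{n-1}$.

\begin{theorem}\label{thm:triples}
Let $t\in\F^\times$ satisfy $(n)_t\neq0$ for $1\leq n\leq N$. Let
$F_1,\dots,F_d$ be flags on $V$. Assume that for $1<j<k$ the triple
$F_1,F_j,F_k$ is totally opposite with constant value $t$. Then
$F_1,\dots,F_d$ are totally opposite with constant value $t$.
\end{theorem}
\begin{proof}
For $j\geq2$ let $v^j_n$ span $F_1^{N-n}\cap F_j^n$, scaled so that
$v_n^j\equiv v_n^2$ modulo $F_1^{N-n+1}$. Let $U_{jk}$ be the unitriangular
matrix whose columns express the basis $v^k$ in the basis $v^j$. For $j<k$
the triple $F_1,F_j,F_k$ is isomorphic to the one in Example \ref{ex:three},
by Lemma \ref{lem:det}(ii). There the two bases can be taken to be
$X^{N-n}Y^n$ and $X^{N-n}\prod_{a<n}(Y-t^aX)$. By the $q$-binomial theorem,
\begin{equation}\label{eq:exp}
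U_{jk}=\sum_{r=0}^N\frac{t^{r(r-1)/2}}{(1)_t\cdots(r)_t}A_{jk}^r
=I+A_{jk}+\frac t{1+t}A_{jk}^2+\cdots,
\end{equation}
where $A_{jk}$ has a nonzero $(n-1,n)$-entry $\alpha_n^{jk}$ for
$1\leq n\leq N$ and no other nonzero entries. Indeed $\alpha^{jk}_n=-(n)_t$
for the two bases just named, and rescaling conjugates everything by a
diagonal matrix.

Let $1<j<k<l$. Comparing the first two superdiagonals in
$U_{jl}=U_{jk}U_{kl}$ gives $A_{jl}=A_{jk}+A_{kl}$ and
$A_{jk}A_{kl}=tA_{kl}A_{jk}$. The second equation says that
$\alpha_n^{kl}/\alpha_n^{jk}$ is a geometric sequence with ratio $t$. If
$d\geq5$, then
\[
\frac{\alpha_n^{45}}{\alpha_n^{23}}
=\frac{\alpha_n^{45}}{\alpha_n^{34}}\cdot\frac{\alpha_n^{34}}{\alpha_n^{23}}
=\frac{\alpha_n^{35}}{\alpha_n^{23}}-\frac{\alpha_n^{34}}{\alpha_n^{23}}
\]
is geometric both with ratio $t^2$ and with ratio $t$. So $t=1$ or $d=4$.

Rescale the bases so that all $\alpha_n^{23}=1$. Then for $l\geq4$ we have
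$\alpha_n^{2l}=1+\theta_lt^{n-1}\neq0$. By (\ref{eq:affine}), $\theta_l$ is
the cross-ratio $\rho_{123l}$ of the $d$ distinct points $F_1^N$ and
$F_1^{N-1}\cap F_j^1$ $(j\geq2)$. By (\ref{eq:exp}) the $\theta_l$ determine
$F_1,\dots,F_d$ up to isomorphism. If $t=1$, some Veronese array has the same
$\theta_l$. If $d=4$, then $B(t,\theta_4)$ exists and has the same
$\theta_4$. These arrays satisfy the hypothesis of the theorem, so our flags
are isomorphic to theirs.
\end{proof}

\noindent
We recall what is proved in \cite[Section 21]{T}. Let $q\in\F^\times$ with
$q^2\neq1$. For a Billiard Array $B$, let $x_{ij}\in{\rm End}(V)$ act on
$B_{(N-n)e_i+ne_j}$ as the scalar $q^{N-2n}$. Suppose that $B$ has three
corners and constant value $q^{-2}$. Then for each cyclic shift $(h,i,j)$ of
$(1,2,3)$,
\begin{equation}\label{eq:weyl}
qx_{hi}x_{ij}-q^{-1}x_{ij}x_{hi}=(q-q^{-1})I,\qquad
x_{ij}F_h^a\subseteq F_h^{a-1}\quad(a\geq1).
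\end{equation}
The first relations are those of the equitable presentation of
$U_q(\mathfrak{sl}_2)$. If $q$ is not a root of unity, the totally opposite
triples of constant value $q^{-2}$ are exactly the triples $\{\nu_x^aV\}$,
$\{\nu_y^aV\}$, $\{\nu_z^aV\}$ that arise from irreducible
$U_q(\mathfrak{sl}_2)$-module structures on $V$, where $\nu_x,\nu_y,\nu_z$
are the nilpotent elements defined in \cite{T}. We say that such a triple
{\it comes from} $U_q(\mathfrak{sl}_2)$. In characteristic $0$ the same holds
for $\mathfrak{sl}_2$ and the value $1$. Theorems \ref{thm:const} and
\ref{thm:triples} now give the following.

\begin{corollary}
Let $F_1,\dots,F_d$ be any flags on $V$.
\begin{enumerate}
\item[\rm(i)] Let $\F$ have characteristic $0$. The triples $F_i,F_j,F_k$
$(i<j<k)$ all come from $\mathfrak{sl}_2$ if and only if the flags are those
of a Veronese array.
\item[\rm(ii)] Let $q$ not be a root of unity. These triples all come from
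$U_q(\mathfrak{sl}_2)$ if and only if $d=4$ and the flags are those of an
array isomorphic to some $B(q^{-2},\theta)$.
\end{enumerate}
\end{corollary}

\noindent
The four module structures in (ii) fit together. The {\it $q$-tetrahedron
algebra} \cite{IT} has generators $x_{ij}$, with $i,j\in\Z/4\Z$ and
$j-i\in\{1,2\}$. Its relations are $x_{ij}x_{ji}=1$ for $j-i=2$, the equation
in (\ref{eq:weyl}) for all cyclically ordered $h,i,j$, and
\begin{equation}\label{eq:serre}
a^3b-(q^2+1+q^{-2})(a^2ba-aba^2)-ba^3=0
\qquad(a=x_{i,i+1},\ b=x_{i+2,i+3}).
\end{equation}

\begin{proposition}
For every $q\in\F^\times$ with $q^2\neq1$, the operators $x_{ij}$ of
$B(q^{-2},\theta)$ satisfy the relations of the $q$-tetrahedron algebra.
\end{proposition}
\begin{proof}
Clearly $x_{ij}x_{ji}=I$, and (\ref{eq:weyl}) holds on each of the four faces.
By cyclic symmetry it is enough to check (\ref{eq:serre}) for $a=x_{12}$,
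$b=x_{34}$. In a standard basis $a$ is diagonal, with entries
$\vartheta_n=q^{N-2n}$. The operator $b$ is tridiagonal, by the inclusion in
(\ref{eq:weyl}) for $h=1,2$. The $(m,n)$-entry of the left side of
(\ref{eq:serre}) is
$b_{mn}(\vartheta_m-\vartheta_n)(\vartheta_m-q^2\vartheta_n)
(\vartheta_m-q^{-2}\vartheta_n)=0$.
\end{proof}

\noindent
When $q$ is not a root of unity, modules of this kind are the evaluation
modules studied in \cite{IRT}.

\section{Billiard Arrays over a finite field}

In this section $\F$ has $Q$ elements. A projective line has $Q+1$ points, so
a Billiard Array has $d\leq Q+1$. The Veronese arrays attain this bound, and
those that attain it fall into $|\M_{Q+1}|=(Q-2)!$ isomorphism classes, which
differ only in the order of the flags. The following lemma is Segre's lemma
of tangents \cite{S1} in our notation.

\begin{lemma}\label{lem:segre}
A Billiard Array with $Q+1$ corners has constant value $1$.
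\end{lemma}
\begin{proof}
Use the notation of Definition \ref{def:value}. For $l\neq i,j,k$ let $f_l$
be a linear functional on $B_\nu$ with kernel $B_{\nu+e_l}$. It is nonzero at
$u,v,w$. The balls in $B_{\nu+e_k}$ other than $\F u,\F v$ are spanned by
$u+v$ and by the $Q-2$ vectors $u-(f_l(u)/f_l(v))v$. So the coefficients of
$v$ run through $\F^\times$, and their product is $-1$. Arguing likewise in
$B_{\nu+e_i}$ and $B_{\nu+e_j}$, we get
\[
\prod_l\Bigl(-\frac{f_l(u)}{f_l(v)}\Bigr)=
\prod_l\Bigl(-\frac{f_l(v)}{f_l(w)}\Bigr)=
\tau\prod_l\Bigl(-\frac{f_l(w)}{f_l(u)}\Bigr)=-1 .
\]
Multiplying gives $\tau=(-1)^{Q+1}$, which is $1$ in $\F$.
\end{proof}

\noindent
An {\it arc} in ${\rm PG}(n,Q)$ is a set of points any $n+1$ of which are
independent. A {\it hyperoval} is an arc of $Q+2$ points in ${\rm PG}(2,Q)$.
We need the following result.

\begin{theorem}[Casse and Glynn \cite{CG}]\label{thm:CG}
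Let $Q=2^e\geq8$. The arcs of $Q+1$ points in ${\rm PG}(3,Q)$ are exactly the
sets projectively equivalent to
\[
\mathcal K_\sigma=\{(1,s,s^\sigma,s^{\sigma+1}):s\in\F\}\cup\{(0,0,0,1)\}
\]
for some $\sigma=2^h$ with $1\leq h<e$ and $\gcd(h,e)=1$.
\end{theorem}

\begin{theorem}\label{thm:finite}
Up to isomorphism, the Billiard Arrays over $\F$ with $Q+1$ corners and
diameter $N$ are as follows.
\begin{enumerate}
\item[\rm(i)] If $Q$ is odd, or $Q\leq4$, or $N\notin\{2,3\}$, they are the
Veronese arrays.
\item[\rm(ii)] If $Q=2^e\geq8$ and $N=3$, they are the $B[x,y]$ in which the
$y_j$ run through $\F$ and $x_j=y_j^{2^h}$, where $1\leq h<e$ and
$\gcd(h,e)=1$. There are $\varphi(e)(Q-2)!$ classes, where $\varphi$ is
Euler's function.
\item[\rm(iii)] If $Q$ is even and $N=2$, they are the $B[x,y]$ for which the
points $(1,y_j,x_j)$, $(0,1,0)$, $(0,0,1)$ form a hyperoval.
\end{enumerate}
For even $Q\geq8$ and $N\in\{2,3\}$, not all of them are Veronese arrays.
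\end{theorem}
\begin{proof}
Let $B$ be such an array. The case $N=1$ is trivial, so let $N\geq2$. For odd
$Q$ apply Lemma \ref{lem:segre} and Theorem \ref{thm:const}(i). Let $Q$ be
even. Then $1=-1$, so $B\cong B[x,y]$ by Theorem \ref{thm:const}(iii).

Admissibility for $s\leq3$ says that the $x_j$ are distinct, the $y_j$ are
distinct, and no three of the $Q$ points are collinear. This is the condition
in (iii). If $Q\leq4$, every permutation of $\F$ is
$y\mapsto\alpha y+\beta$ or $y\mapsto\alpha y^2+\beta$. The two types coincide
for $Q=2$, and the first gives collinear points for $Q=4$. So for $Q\leq4$ we
may take $x_j=y_j^2$, and $B$ is a Veronese array.

Let $Q\geq8$ and $N\geq3$. Admissibility for $s=3,4$ says that the points
$(1,y_j,x_j,x_jy_j)$ and $(0,0,0,1)$ form an arc. By Theorem \ref{thm:CG} a
projectivity carries this arc to some $\mathcal K_\sigma$. Since
$\mathcal K_\sigma$ is the image of the projective line under
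$v\mapsto v\otimes v^\sigma$, its stabilizer is transitive on it. So we may
assume that $(0,0,0,1)$ is fixed. Projecting from this point, we get a
projectivity of the plane that carries $\{(1,y_j,x_j)\}$ to
$\{(1,s,s^\sigma)\}$. Each of these two sets is completed to a hyperoval by
$(0,1,0)$ and $(0,0,1)$. These are the only points on no chord of the set,
because a point outside a hyperoval lies on $(Q+2)/2\geq3$ of its chords. So
the projectivity permutes these two points. Hence it is an affine change of
each of the coordinates $y,x$, possibly followed by their interchange. The
interchange replaces $h$ by $e-h$. By Proposition \ref{prop:par} we may
therefore assume that
\begin{equation}\label{eq:frob}
x_j=y_j^\sigma\quad\text{for all }j,\qquad
\sigma=2^h,\quad 1\leq h<e,\quad\gcd(h,e)=1 .
\end{equation}
Conversely, these points are admissible for $N\leq3$, by Theorem
\ref{thm:CG}. Affine changes of $x$ and $y$ cannot alter $h$, and there are
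$(Q-2)!$ orderings of $\F$ up to affine change. This proves (ii). Taking
$h=e-1\neq1$ proves the last sentence of the theorem.

Finally let $N\geq4$. We must show that $h=1$. Let $j$ be the index with
$x_j=y_j=0$, and consider the array $B'_\lambda=B_{\lambda+e_j}$, of diameter
$N-1\geq3$. For $k\neq1,j$,
\[
B'_{(N-1)e_1}=\F Y,\quad
B'_{(N-2)e_1+e_k}=\F\Bigl(X-\frac{x_k}{y_k}Y\Bigr),\quad
B'_{(N-3)e_1+2e_k}=\F(XY-x_kY).
\]
By the previous paragraph $B'\cong B[x',y']$, where $x'_k,y'_k$ are related
by a fixed automorphism of $\F$. Comparing with (\ref{eq:read}), we see that
$x_k/y_k$ is an invertible affine function of $y'_k$, and $x'_k$ is an
invertible affine function of $x_k$. By (\ref{eq:frob}) it follows that
\[
y^{2^h-1}=\alpha y^{2^g}+\beta\qquad\text{for all }y\in\F^\times,
\]
for some $\alpha\neq0$, $\beta$ and $0\leq g<e$. Both sides have degree at
most $Q/2<Q-1$, so they are equal as polynomials. Thus $2^h-1=2^g$, and $h=1$.
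\end{proof}

\noindent
We translate this into the language of matrices. Square matrices
$C_1,\dots,C_d$ of size $m$ {\it generate a digital $(0,m,d)$-net}, or are
{\it universally decodable}, if the first $\lambda_1$ rows of $C_1$, \dots,
the first $\lambda_d$ rows of $C_d$ are jointly independent whenever
$|\lambda|=m$. Infinite matrices {\it generate a digital $(0,d)$-sequence} if
their upper left $m\times m$ corners have this property for every $m$. For
$a\in\F$ let $\Pi(a)$ be the Pascal matrix, with $(r,s)$-entry
$\binom sr a^{s-r}$ for $s\geq r\geq0$ and $0$ for $s<r$. For finite size let
$\Pi(\infty)$ be the antidiagonal permutation matrix.

\begin{corollary}\label{cor:nets}
\ \begin{enumerate}
\item[\rm(i)] Let $m\geq2$, and assume that $Q$ is odd, or $Q\leq4$, or
$m\notin\{3,4\}$. Then $C_1,\dots,C_{Q+1}$ generate a digital $(0,m,Q+1)$-net
if and only if $C_i=L_i\Pi(a_i)G$, where the $a_i$ run through
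$\F\cup\{\infty\}$, the $L_i$ are invertible and lower triangular, and $G$ is
invertible.
\item[\rm(ii)] For every $Q$, the matrices $C_1,\dots,C_Q$ generate a digital
$(0,Q)$-sequence if and only if $C_i=L_i\Pi(a_i)U$, where the $a_i$ run
through $\F$, and the $L_i$ and $U$ are lower and upper triangular,
respectively, with nonzero diagonal entries.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $F_i^a$ be the kernel of the first $a$ rows of $C_i$. Read column vectors
as polynomials in $z$. The first $a$ rows of $\Pi(b)$ have as their kernel
the multiples of $(z-b)^a$, and $\Pi(\infty)$ gives the filtration by degree.
So the Pascal matrices give a Veronese array, and the ``if'' parts follow.

(i) The net condition says that the $F_i$ are totally opposite flags. Two
invertible matrices give the same flag if and only if they differ by a lower
triangular factor on the left. Now apply Theorem \ref{thm:finite}(i).

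(ii) Let $V_N$ be the space of polynomials of degree at most $N$. The degree
flag and the flags $F_i\cap V_N$ are $Q+1$ totally opposite flags on $V_N$.
For $N\geq4$, Theorem \ref{thm:finite}(i) gives a degree-preserving linear
bijection $U_N$ of $V_N$ that sends $F_i^a\cap V_N$ to the multiples of
$(z-a_i)^a$, and we may arrange that $a_1=0$, $a_2=1$. The $a_i$ can then be
read off from $V_1$, so they do not depend on $N$. By Lemma
\ref{lem:det}(ii), $U_N$ is unique if we require $U_N1=1$. Hence the $U_N$ are
the corners of a single upper triangular matrix $U$. For each $a$, the first
$a$ rows of $C_i$ and of $\Pi(a_i)U$ have the same kernel in $\F[z]$, and so
they have the same span.
\end{proof}

\noindent
We end with the arrays that have somewhat fewer than $Q+1$ corners.

\begin{theorem}\label{thm:newton}
Let $6\leq d\leq Q+1$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] every arc of $d$ points in ${\rm PG}(2,Q)$ lies on a conic;
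\item[\rm(ii)] every Billiard Array over $\F$ with $d$ corners, of any
diameter, is a Newton array.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\nu\in\Delta_{N-2}$ the hyperplanes $B_{\nu+e_i}$ of $B_\nu$ form an arc
of $d$ points in the dual plane.

(i)$\Rightarrow$(ii). This arc lies on a conic, which is nonsingular since
$d\geq5$. Projection from the $i$th point identifies the conic with
$\PP(B_{\nu+e_i})$, and sends the $k$th point to $B_{\nu+e_i+e_k}$ for
$k\neq i$. So there is a unique projectivity
$\PP(B_{\nu+e_i})\to\PP(B_{\nu+e_j})$ that matches the $k$th balls for all
$k\neq i,j$. The composition of these maps around a 3-clique of
$\Delta_{N-1}$ fixes $d-3\geq3$ points, so it is the identity. By Lemma
\ref{lem:flat} we may identify all the $\PP(B_\mu)$ with the projective line
of linear forms in $X,Y$. The position of $B_{\mu+e_k}$ is then unchanged
along the edges that preserve $\mu_k$, so it is spanned by a form
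$\ell_{k,\mu_k}$ that depends only on $k$ and $\mu_k$. These forms define a
Newton array with the same $P$ as $B$. The two arrays are isomorphic by
Theorem \ref{thm:class}.

(ii)$\Rightarrow$(i). View the arc as $d$ lines of $\PP(\F^3)$, no three of
them concurrent. As $d\leq Q+1$, each line has a point that lies on none of
the others. This gives $d$ totally opposite flags with $N=2$. In a Newton
array with $N=2$, $F_i^1$ is the kernel of evaluation at the zero of
$\ell_{i,0}$, and the evaluation functionals on quadratic forms lie on a conic.
\end{proof}

\begin{corollary}\label{cor:near}
Let $Q$ be odd and $d\geq6$. Assume that $d>Q-\sqrt Q/4+7/4$, or that $Q$ is
prime and $d>44Q/45+2$. Then every Billiard Array over $\F$ with $d$ corners
is a Newton array.
\end{corollary}
\begin{proof}
In these ranges every arc of $d$ points in ${\rm PG}(2,Q)$ lies on a conic,
by theorems of Segre \cite{S2} and Voloch \cite{V}, respectively. Apply
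Theorem \ref{thm:newton}.
\end{proof}

\end{document}
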